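\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{Intervals and Lotteries in Veto Bargaining}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kartik, Kleiner, and Van Weelden (2021) characterize when interval delegation is optimal in veto bargaining, assuming Proposer's utility is linear-quadratic. Under that assumption they also show that an interval is optimal whenever Vetoer's ideal point has a logconcave density. We drop the assumption. We give necessary and sufficient conditions for full delegation, no compromise, and every other interval to be optimal among stochastic mechanisms. The logconcavity result does not extend: it holds only if Proposer's utility is quadratic (possibly linear) between the status quo and his ideal action. Two results take its place. Among deterministic mechanisms, an interval is optimal for every logconcave density if and only if Proposer's risk aversion satisfies an explicit inequality, which increasing absolute risk aversion implies. Among all mechanisms, logconcavity and increasing absolute risk aversion yield an interval of sure actions, supplemented by lotteries for the types closest to vetoing.
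\end{abstract}

\section{Introduction}

\paragraph{Motivation.} A legislature that drafts a bill, or a committee that draws up a shortlist, sets the agenda but cannot act without someone else's consent. If the agenda setter does not know what the other party will accept, he may prefer a menu to the single offer studied by \citet{RR}. \citet{KKV}, henceforth KKV, ask which menu is best. In their model the status quo is $0$, Proposer has a concave utility $u$ with ideal action $1$, and Vetoer has quadratic loss around a privately known ideal point. KKV's three main propositions give conditions under which a menu $[c,1]$ is optimal even though Proposer could also offer lotteries. They deduce that some interval is optimal whenever the density of Vetoer's ideal point is logconcave.

Both the necessity of those conditions and the logconcavity result are proved only for linear-quadratic $u$. That assumption restricts Proposer's attitude to risk, which is what governs his choice between compromising and risking a veto. It is therefore natural to ask exactly when an interval is optimal for a general $u$, and whether logconcavity still delivers one. This paper answers both questions.

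\paragraph{Main results.} Propositions \ref{p:full}--\ref{p:int} give necessary and sufficient conditions for full delegation ($c=0$), no compromise ($c=1$), and every intermediate interval. They hold for every concave $u$ that is smooth away from its peak. KKV measure the concavity of $u$ by a single constant. The exact conditions use instead a function $\kappa(a)$: the curvature of the tightest parabola that touches $u$ at $a$ and lies above $u$ everywhere.

Proposition \ref{p:gap} shows that an optimal menu of sure actions can have a gap only if a single parabola lies above $u$ and touches it at both ends of the gap. So for a large class of utilities, including every loss function $|1-a|^\beta$ with $\beta>1$ and $\beta\ne2$, either full delegation is optimal or no deterministic mechanism is.

The natural conjecture that KKV's logconcavity result holds for all concave $u$ is therefore false. Proposition \ref{p:LQ} shows that it holds if and only if $u$ coincides on $[0,1]$ with a parabola that lies above $u$ everywhere. We then identify what is true instead.

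Suppose first that Proposer cannot use lotteries. Proposition \ref{p:det} shows that an interval is the best menu for every logconcave density if and only if
\[
u(a)-u(0)\le u'(a)\int_0^a e^{r(a)t}\dd t\quad\text{for all }a\in(0,1),
\]
where $r=-u''/u'$ is Proposer's absolute risk aversion. It suffices that $r$ be increasing. This result cannot be obtained by showing that the interval solves the problem with lotteries, because typically it does not.

Suppose next that lotteries are allowed. Proposition \ref{p:stoch} describes the optimum for every $u$ and every logconcave density. When $r$ is increasing, the sure actions on the menu again form an interval $[c,1]$, and the jump from the status quo to $c$ is bridged by lotteries (Corollary \ref{c:iara}). For power losses, these lotteries are determined up to constants (Example \ref{ex:power}).

\paragraph{Methodology.} KKV adapt the Lagrangian method of \citet{AB}, which bounds the principal's concavity by a constant; see also \citet{AM} and \citet{KM}. Later work gives a thorough treatment of \emph{linear} delegation, in which both players' utilities have the same curvature \citep{KMS,KZ,AU}. In the present model that is the linear-quadratic case.

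The closest paper is \citet{Kleiner}. He characterizes the optimality of an arbitrary mechanism in a multidimensional model with equal curvatures. He also extends the analysis to more general payoffs for the principal and to outside options, including veto bargaining. We use his formulation in terms of indirect utilities. Our Lemma \ref{l:dual} is a duality result of the same kind as his, and we claim no priority for it. Propositions \ref{p:full}--\ref{p:int} are its specializations, and they may overlap with his extensions. To our knowledge, Propositions \ref{p:gap}--\ref{p:stoch} are new.

Two other tools are borrowed: quadratic majorants, from the theory of moment problems \citep{Kemp}, and the price functions of \citet{DM}. That lotteries can help in delegation is known from \citet{KM}, KKV, and \citet{HL}. Proposition \ref{p:gap} is similar in spirit to the result of \citet{KCW} that, in nonlinear persuasion, pooling more than two states is suboptimal under a nonsingularity condition.

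\paragraph{Outline.} Section \ref{s:model} sets out the model. Section \ref{s:main} characterizes when intervals are optimal, Section \ref{s:log} treats logconcave densities, and Section \ref{s:conc} concludes. Proofs are in the appendices.

\section{Model}\label{s:model}

\subsection{Veto Bargaining with Incomplete Information}

The model is KKV's. Proposer (he) and Vetoer (she) determine an action $a\in\R$, and a veto results in action $0$. Proposer's utility $u:\R\to\R$ is concave, uniquely maximized at $1$, and twice continuously differentiable at every $a\neq1$.\footnote{KKV do not require the second derivative to be continuous. We write $u'(1)$ for the left derivative. ``Increasing'' and ``concave'' are meant weakly, and ``quadratic'' means a polynomial of degree at most two.} Vetoer's utility is $-(v-a)^2$, or equivalently $av-a^2/2$. Her type $v$ is private and has distribution $F$. The density $f$ is continuously differentiable and strictly positive on $[0,1]$. KKV's \emph{Condition LQ}, which we do not impose, is that $u(a)=-(1-\gamma)|1-a|-\gamma(1-a)^2$ for some $\gamma\in[0,1]$.

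A \emph{mechanism} measurably assigns to each type a lottery over $\R$ with finite variance, such that each type prefers her own lottery to any other type's and to the status quo. A deterministic mechanism is a \emph{delegation set}: a closed set $A$, with Vetoer choosing from $A\cup\{0\}$. By KKV's Lemma 1, a best delegation set exists and can be taken to satisfy $1\in A\subseteq[0,1]$, so we consider only such sets. An \emph{interval} is a set $[c,1]$ with $c\in[0,1]$.

We keep KKV's terminology. A delegation set is \emph{optimal} if no mechanism gives Proposer a higher expected utility. It is an \emph{optimal delegation set} if no other delegation set does.

\subsection{Proposer's Problem}

Vetoer evaluates a lottery only through its \emph{moments} $z=(\mu,\nu):=(\E[a],\E[a^2]/2)$. These range over $Z:=\{(\mu,\nu):\nu\ge\mu^2/2\}$. The variance is $\sigma^2=2\nu-\mu^2$, and a sure action $a$ has moments $\bar z(a):=(a,a^2/2)$. The most that Proposer can obtain from given moments is
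\[
\Phi(z):=\sup\{\E[u(a)]:\text{the lottery has moments }z\}.
\]
Let $\U$ be the set of convex functions $U$ on $[0,1]$ with $\max\{0,v-\tfrac12\}\le U(v)\le v^2/2$. These will be Vetoer's indirect utilities. Given $U\in\U$, let $\mu(v)$ be its right derivative, with $\mu(1)=1$, and let $z(v):=(\mu(v),\,v\mu(v)-U(v))$. Proposer's problem is
\[
\max_{U\in\U}\ J(U):=\int_0^1\Phi(z(v))\dd F(v).
\]

\begin{lemma}\label{l:red}
$J$ has a maximizer on $\U$. The supremum of Proposer's expected utility over all mechanisms is $u(0)F(0)+\max_{\U}J+u(1)(1-F(1))$. A delegation set is optimal if and only if its indirect utility maximizes $J$.
\end{lemma}

The supremum defining $\Phi$ need not be attained, because Proposer may want to create variance with an ever rarer and more distant action. In that case a maximizer of $J$ gives the means and variances of mechanisms that come arbitrarily close to Proposer's supremum.

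\subsection{Preliminary Observations}

For $U\in\U$, let $L(v):=v^2/2-U(v)\ge0$. The set of \emph{sure actions} is $D_U:=\{a:L(a)=0\}$, which contains $0$ and $1$. A \emph{gap} is a connected component of $[0,1]\setminus D_U$. For a delegation set, $D_U=A\cup\{0\}$. Because $U$ is convex and lies below $v^2/2$, the function $\mu$ is continuous at each $a\in D_U$, with $\mu(a)=a$. Type $v$'s lottery is degenerate if and only if $\mu(v)\in D_U$.\footnote{The lottery is degenerate exactly when the tangent to $U$ at $v$ with slope $\mu(v)$ is also tangent to $t\mapsto t^2/2$. The point of tangency is then $\mu(v)$.}

For $a\in[0,1)$, define
\begin{equation}\label{e:kappa}
\kappa(a):=\inf_{x\in\R\setminus\{a\}}\frac{2\,[u(a)+u'(a)(x-a)-u(x)]}{(x-a)^2}.
\end{equation}
Then $0\le\kappa(a)\le-u''(a)$, and
\[
Q_a(x):=u(a)+u'(a)(x-a)-\tfrac12\kappa(a)(x-a)^2
\]
is the lowest quadratic that lies above $u$ and touches it at $a$. One can read $\kappa(a)/2$ as Proposer's marginal cost of variance at $a$, when he supplies variance in the cheapest way. Under Condition LQ, $\kappa\equiv2\gamma$. We also write
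\[
r(a):=-\frac{u''(a)}{u'(a)},\qquad \theta(a):=r(a)+\frac{\kappa(a)}{u'(a)}.
\]

\section{Delegation and Optimal Mechanisms}\label{s:main}

\subsection{Full Delegation}

\begin{proposition}[Full delegation]\label{p:full}
The delegation set $[0,1]$ is optimal if and only if
\[
\int_0^v\kappa(t)\dd F(t)-u'(v)f(v)\quad\text{is increasing on }[0,1),
\]
or equivalently, $f'/f\le\theta$ on $[0,1)$.
\end{proposition}

KKV's Proposition 1 has a constant in place of $\kappa(\cdot)$ and proves necessity under Condition LQ. The difference matters for familiar utilities. If $u(a)=-(1-a)^4$, their sufficient condition is that $(1-v)^3f(v)$ be decreasing. The exact condition is that $(1-v)^4f(v)$ be decreasing (see Example \ref{ex:power}).

\begin{remark}\label{r:fix}
In the April 2021 version of KKV, the constant is $\inf_{a\in[0,1)}-u''(a)$. Since lotteries may use actions outside $[0,1]$, the infimum needs to be taken over all $a\ne1$. For instance, let $u(a)=-|1-a|^{3/2}$ and $f(v)\propto e^v$ on $[0,1]$. KKV's condition holds with their constant, which is $3/4$. But $\kappa(\cdot)\equiv0$ and $\theta(0)=1/2<1=f'(0)/f(0)$, so full delegation is not optimal. Their results under Condition LQ, and their Corollaries 1 and 2, are unaffected.
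\end{remark}

\subsection{No Compromise}

Since $u$ may have a kink at $1$, there need not be a single lowest parabola there. Let $\Q$ be the set of $(p,k)\in\R\times\R_+$ such that $u(x)\le u(1)+p(x-1)-\frac k2(x-1)^2$ for all $x\in\R$.

\begin{proposition}[No compromise]\label{p:none}
The delegation set $\{1\}$ is optimal if and only if there is a measurable $(p,k):[\frac12,1]\to\Q$ such that, whenever $0\le s<\frac12<t\le1$,
\[
\frac1{t-1/2}\int_{1/2}^t\big[p(v)+k(v)(1-t)\big]\dd F(v)\ \ge\ \big(u'(0)-\kappa(0)s\big)\frac{F(1/2)-F(s)}{1/2-s}.
\]
\end{proposition}

If $\Q$ has a coordinatewise largest element, it suffices to check that constant choice. Under Condition LQ the largest element is $(u'(1),2\gamma)$, and we recover KKV's Proposition 2.

\subsection{Interval Delegation}

\begin{proposition}[Interval delegation]\label{p:int}
Let $c\in(0,1)$ and $\psi:=u'(c)\frac{F(c)-F(c/2)}{c/2}$. The delegation set $[c,1]$ is optimal if and only if
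\begin{enumerate}[label=(\roman*)]
\item $f'/f\le\theta$ on $[c,1)$;
\item $\big(u'(c)+\kappa(c)(c-t)\big)\frac{F(t)-F(c/2)}{t-c/2}\ge\psi$ for all $t\in(c/2,c]$; and
\item $\big(u'(0)-\kappa(0)s\big)\frac{F(c/2)-F(s)}{c/2-s}\le\psi$ for all $s\in[0,c/2)$.
\end{enumerate}
\end{proposition}

Under Condition LQ these are the conditions of KKV's Proposition 3. For other utilities, (ii) and (iii) conceal a strong restriction on $u$. It applies to every gap of every delegation set.

\begin{proposition}[Gaps]\label{p:gap}
If a delegation set is optimal and has a gap $(a,b)$, then $Q_a(b)=u(b)$. That is, one quadratic lies above $u$ and touches it at both $a$ and $b$.
\end{proposition}

For intuition, consider the types near $(a+b)/2$. About half of them choose $a$ and half choose $b$, so to Proposer they resemble a coin flip between the two actions. He can attract just these types with any lottery that has the mean of the coin flip and slightly less variance. He gains from doing so unless the coin flip is already his favorite lottery with those moments, and that is the case only if the quadratic exists.

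\begin{corollary}\label{c:dich}
Suppose $u$ is differentiable at $1$ and $u'$ is strictly convex or strictly concave on $[0,1]$. Then either full delegation is optimal, or some stochastic mechanism is strictly better than every deterministic one.
\end{corollary}

The same force limits KKV's sufficient conditions for $[c,1]$. With their constant, say $\kappa_0$, letting $s,t\to c/2$ in (ii) and (iii) gives $u'(0)-u'(c)\le\kappa_0c$. Since $-u''\ge\kappa_0$, those conditions can hold only if $u$ is quadratic on $[0,c]$.

\subsection{Methodology}\label{s:method}

For a quadratic $q$, let $q[z]$ be its expectation under any lottery with moments $z$. This is affine in $z$. A concave quadratic $q$ \emph{supports $u$ at $z$} if $q\ge u$ on $\R$ and $q[z]=\Phi(z)$. Lemma \ref{l:supp} in Appendix \ref{a:lem} shows that such a $q$ exists, and that it is unique if $\sigma>0$ and $\mu<1$.

A \emph{supporting family} for $U\in\U$ is a measurable map $v\mapsto q_v$ such that $q_v$ supports $u$ at $z(v)$, with $q_v=Q_a$ whenever $z(v)=\bar z(a)$ and $a<1$. Thus $q_v$ is determined by $U$, except for types who receive action $1$. Write $k_v:=-q_v''$, and define
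\begin{equation}\label{e:P}
P(t):=\int_0^tq_v'(t)\dd F(v),\qquad \phi(v):=q_v'(v)f(v)-\int_0^vk_t\dd F(t).
\end{equation}
The function $P$ is Lipschitz, and $P'=\phi$ almost everywhere. Finally, $\mu$ is a distribution function on $[0,1]$. Let $\Sigma$ be its support, which is the set of types at which the mean action increases.

\begin{lemma}\label{l:dual}
$U\in\U$ maximizes $J$ if and only if there are a supporting family and a continuous concave function $\Lambda$ on $[0,1]$ such that $\Lambda\le P$, $\Lambda=P$ on $\Sigma$, and $\Lambda$ is affine on each gap.
\end{lemma}

Replacing $u$ by $q_v$ for type $v$ gives a linear upper bound on $J$ that is exact to first order at $U$. The resulting linear problem is a persuasion problem, and $-\Lambda$ is its price function.

\section{Logconcave Type Densities}\label{s:log}

In this section, ``logconcave'' refers to the restriction of $f$ to $[0,1]$.

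\subsection{When Lotteries Are Unnecessary}

KKV's Corollary 3 states that, under Condition LQ, some interval is optimal whenever $f$ is logconcave. Their assumption turns out to be essentially necessary.

\begin{proposition}\label{p:LQ}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every logconcave $f$, some interval is optimal.
\item For every logconcave $f$, some delegation set is optimal.
\item $u=Q_0$ on $[0,1]$.
\end{enumerate}
\end{proposition}

\subsection{Optimal Delegation Sets}

Many proposers cannot commit to lotteries. For them, KKV's conclusion holds much more widely.

\begin{proposition}\label{p:det}
Some interval is an optimal delegation set for every logconcave $f$ if and only if
\begin{equation}\label{e:C}
u(a)-u(0)\le u'(a)\int_0^ae^{r(a)t}\dd t\quad\text{for all }a\in(0,1).
\end{equation}
\end{proposition}

Condition \eqref{e:C} says that Proposer's risk aversion at $a$ is at least a certain average of his risk aversion between the status quo and $a$. Since $u'(a-t)/u'(a)=\exp\int_{a-t}^ar$, it holds if $r$ is increasing on $[0,1)$. This covers Condition LQ, all power losses, and constant absolute risk aversion. It fails if $r$ is strictly decreasing, as when $u(a)=\log(1+a)$ on $[0,1]$.

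The proof rests on a benchmark. If risk aversion is a constant $\rho$ and the density is proportional to $e^{2\rho v}$, then all delegation sets are equally good. When a gap $(b,c)$ is worth keeping, logconcavity and \eqref{e:C} imply that the density below it rises at least as fast as in the relevant benchmark. Proposer then does at least as well by deleting every action in $(0,b]$.

\subsection{Optimal Mechanisms}

Now allow lotteries. Let
\[
N:=\{v\in(0,1):f'(v)/f(v)>\theta(v)\}
\]
be the set on which the condition for full delegation fails. The next result places no further restriction on $u$.

\begin{proposition}\label{p:stoch}
Assume $f$ is logconcave.
\begin{enumerate}[label=(\roman*)]
\item No maximizer of $J$ has a sure action in $N$.
\item There is a maximizer each of whose gaps intersects $N$.
\item Let $(a,b)$ be a gap of a maximizer. There are $v_1\le v_2$ in $[a,b]$ such that types in $(a,v_1)$ receive $a$, types in $(v_2,b)$ receive $b$, and types in $(v_1,v_2)$ receive nondegenerate lotteries with means in $(a,b)$. Unless $Q_a(b)=u(b)$, we have $v_1<v_2$. The function $\phi$ in \eqref{e:P} is almost everywhere constant on $(v_1,v_2)$. If $f$ is strictly logconcave, then $\mu$ is strictly increasing on $(v_1,v_2)$.
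\end{enumerate}
\end{proposition}

Part (i) is the main step. Failure of the local condition at $v$ easily implies that Proposer should not offer a whole neighborhood of $v$. Part (i) says that he should not offer $v$ even as an isolated action. By (i) and (ii), some maximizer has no more gaps than $N$ has components.

\begin{corollary}\label{c:iara}
Assume $f$ is logconcave and $\theta$ is increasing on $[0,1)$. The latter holds if $r$ is increasing on $(-\infty,1)$. Then some maximizer has sure actions $\{0\}\cup[c,1]$ for some $c\in[0,1]$. Full delegation is optimal if and only if $f'(0)/f(0)\le\theta(0)$.
\end{corollary}

In this mechanism, types below $v_1$ keep the status quo, types in $(v_1,v_2)$ take lotteries, types in $(v_2,c)$ choose $c$, and types in $[c,1]$ get their ideal action. KKV's interval is the special case $v_1=v_2=c/2$.

\begin{example}\label{ex:power}
Let $u(a)=-|1-a|^\beta$ with $\beta>1$ and $\beta\ne2$, and let $f$ be logconcave. Here $r(a)=(\beta-1)/(1-a)$, so Proposition \ref{p:det} and both corollaries apply.

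Suppose $\beta>2$. Given moments $z$, let $y:=(\E[(1-a)^2])^{1/2}$. By convexity of $t\mapsto t^{\beta/2}$, the quadratic
\[
q(x)=-y^\beta-\tfrac\beta2y^{\beta-2}\big[(1-x)^2-y^2\big]
\]
lies above $u$ and touches it at $1\pm y$. So it supports $u$ at $z$, and the best lottery with moments $z$ is supported on $\{1-y,1+y\}$. It follows that $\kappa(a)=\beta(1-a)^{\beta-2}$ and $\theta(a)=\beta/(1-a)$. Full delegation is optimal if $f'(0)/f(0)\le\beta$. Otherwise no delegation set is optimal, and Proposer offers an interval together with lotteries over actions equidistant from his ideal point. On $(v_1,v_2)$, constancy of $\phi$ means that $k_v(1-v)f(v)-\int_0^vk_t\dd F(t)$ is constant. Solving this linear equation, with $k_v=\beta y(v)^{\beta-2}$, gives
\[
y(v)\propto\big[(1-v)^2f(v)\big]^{-1/(\beta-2)}.
\]

Suppose $\beta<2$. No strictly concave quadratic lies above $u$, so $\kappa\equiv0$, $q_v$ is the tangent line at $\mu(v)$, and $\Phi(z)=u(\mu)$. Full delegation is optimal if $f'(0)/f(0)\le\beta-1$. Otherwise no delegation set is optimal, and the means on $(v_1,v_2)$ satisfy $1-\mu(v)\propto f(v)^{-1/(\beta-1)}$. In this case Proposer's supremum is approached but not attained. \hfill$\diamond$
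\end{example}

\section{Conclusion}\label{s:conc}

Interval delegation in veto bargaining is robust in one sense and fragile in another. Under logconcavity and increasing absolute risk aversion, an interval is the best menu of sure actions, and the sure actions in the best mechanism also form an interval. But unless Proposer's utility meets the exact condition of Proposition \ref{p:gap}, he benefits from replacing the jump at the bottom of that interval with lotteries.

Two questions remain open. Proposition \ref{p:none} is exact, but it involves a choice of function that we have eliminated only when $\Q$ has a largest element. And while Proposition \ref{p:det} identifies exactly the utilities for which logconcavity yields an interval among delegation sets, Corollary \ref{c:iara} gives only a sufficient condition for the corresponding property of stochastic mechanisms.

\newpage
\appendix
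\numberwithin{equation}{section}
\numberwithin{lemma}{section}
{\Large\noindent\textbf{Appendices}}

\section{Proofs of Lemmas \ref{l:red} and \ref{l:dual}}\label{a:lem}

Let $Z_0:=\{z\in Z:0\le\mu\le1,\ \nu\le1/2\}$, a compact set on which $\sigma^2\le1$. For every $U\in\U$ we have $z(v)\in Z_0$. Indeed, the tangent to $U$ at $v$ lies below $t^2/2$ at $t=\mu(v)\in[0,1]$, which gives $\nu(v)\ge\mu(v)^2/2$. Moreover, $\mathrm d\nu(v)=v\dd\mu(v)$ and $\nu(1)=1/2$.

\begin{lemma}\label{l:supp}
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ is finite, concave, and continuous on $Z$.
\item Every $z\in Z_0$ has a supporting quadratic, and the coefficients of all such quadratics are bounded uniformly on $Z_0$.
\item If $\sigma>0$ and $\mu<1$, the supporting quadratic at $z$ is unique.
\item $\kappa$ is continuous on $[0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Concavity follows from mixing lotteries. The bounds
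\[
\tfrac12[u(\mu+\sigma)+u(\mu-\sigma)]\le\Phi(z)\le u(\mu)
\]
give finiteness, and continuity where $\sigma=0$. Concavity gives continuity in the interior.

(ii) The affine functions of $z$ are the maps $q[\cdot]$, and $q[\cdot]\ge\Phi$ if and only if $q\ge u$. So the supergradients of $\Phi$ at $z$ correspond to the quadratics $q\ge u$ with $q[z]=\Phi(z)$. If $\sigma>0$, a supergradient exists because $z$ is interior. The corresponding $q$ is concave, since otherwise $q[z]>q(\mu)\ge u(\mu)\ge\Phi(z)$. If $\sigma=0$, any tangent line to $u$ at $\mu$ supports $u$.

For the bounds, let $k=-q''$. Then $u(\mu)\le q(\mu)=\Phi(z)+k\sigma^2/2\le u(\mu)+k/2$, and
\[
q(\mu)\pm2q'(\mu)-2k=q(\mu\pm2)\ge u(\mu\pm2).
\]
Averaging the last two inequalities bounds $k$. This bounds $q(\mu)$, and then $q'(\mu)$.

(iii) Let $q_1$ and $q_2$ support $u$ at $z$. Take lotteries with moments $z$ along which $\E[u]\to\Phi(z)$. Their second moments are bounded, so a subsequence converges weakly to a lottery with mean $\mu$. The function $q_1+q_2-2u$ is continuous and nonnegative, and its expectation tends to zero. It therefore vanishes on the support of the limit, and in particular at some $x\le\mu<1$. Both quadratics are tangent to $u$ at $x$, so $q_1-q_2=e\,(\cdot-x)^2$ for a constant $e$. Then $0=(q_1-q_2)[z]=e\,(\sigma^2+(\mu-x)^2)$, so $e=0$.

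(iv) Let $h(a,x)$ be the ratio in \eqref{e:kappa}, with $h(a,a):=-u''(a)$. It is continuous on $[0,1)\times\R$, so $\kappa$ is upper semicontinuous. Let $a_n\to a$, and choose $x_n$ with $h(a_n,x_n)\le\kappa(a_n)+1/n$. Any subsequence has a further subsequence along which $x_n$ converges or $|x_n|\to\infty$. In the second case $u(x_n)/x_n^2$ is bounded, because $h(a_n,x_n)$ is. In both cases $h(a_n,x_n)-h(a,x_n)\to0$. Hence $\liminf\kappa(a_n)\ge\kappa(a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:red}]
The set $\U$ is compact in the uniform norm, and uniform convergence of convex functions implies almost-everywhere convergence of their derivatives. So $J$ is continuous by Lemma \ref{l:supp}(i) and bounded convergence, and a maximizer exists.

Take any mechanism. A type $v<0$ accepts only lotteries with nonpositive mean, which give Proposer at most $u(0)$. A type $v>1$ gives him at most $u(1)$. Let $V$ be Vetoer's indirect utility on $[0,1]$. It is convex, $0\le V(v)\le v^2/2$, and the mean of type $v$'s lottery is a subgradient at $v$. Hence $U:=\max\{V,v-\frac12\}$ is in $\U$. For almost every $v\in[0,1]$, either type $v$'s lottery has moments $z(v)$, or $z(v)=\bar z(1)$. In both cases Proposer gets at most $\Phi(z(v))$. So the stated value is an upper bound.

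Conversely, fix $U\in\U$. Give $0$ to types below $0$, give $1$ to types above $1$, and give each $v\in[0,1]$ any lottery with moments $z(v)$. The payoff from type $v$'s lottery, as a function of the true type, is a tangent to $U$ at $v$ with slope in $[0,1]$. So all incentive and participation constraints hold.

It remains to choose nearly best lotteries measurably. The expectation of $(a,a^2,u(a))$ lies in the convex hull of its range. Hence $\Phi(z)=\sup_X\E[u(\mu+\sigma X)]$, where $X$ ranges over finitely supported random variables with mean $0$ and variance $1$. Each of these expectations is continuous in $z$, as is $\Phi$. By compactness, for any $\varepsilon>0$ finitely many $X$ suffice to come within $\varepsilon$ of $\Phi$ throughout $Z_0$. This yields a mechanism within $\varepsilon$ of $u(0)F(0)+J(U)+u(1)(1-F(1))$. A delegation set with indirect utility $U$ earns exactly this amount, which gives the last claim.
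\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dual}]
For $\tilde U\in\U$, let $\tilde\mu$, $\tilde z$, and $\tilde L$ be the associated functions, and let $\eta:=\tilde U-U$. Since $\tilde z-z=(\eta',v\eta'-\eta)$, we have $q_v[\tilde z(v)]-q_v[z(v)]=q_v'(v)\eta'(v)+k_v\eta(v)$. Both $\eta$ and $\eta'$ vanish at $0$ and $1$, so two integrations by parts give
\[
\Delta(q,\tilde U):=\int_0^1\big(q_v[\tilde z(v)]-q_v[z(v)]\big)\dd F(v)=\int_0^1\phi\,\eta'\dd v=\int P\dd\mu-\int P\dd\tilde\mu .
\]

\underline{Step 1}: $U$ maximizes $J$ if and only if some supporting family has $\Delta(q,\tilde U)\le0$ for all $\tilde U\in\U$.

Sufficiency holds because $J(\tilde U)-J(U)\le\Delta(q,\tilde U)$. For necessity we use a standard fact \citep[Theorems 7.4 and 23.2]{Rock}. If a concave function has a supergradient at $z$, then its directional derivative at $z$, in any direction interior to the cone of feasible directions, is the infimum over supergradients of their slopes in that direction. Since $Z$ is strictly convex, every direction $\tilde z-z$ with $\tilde z\in Z\setminus\{z\}$ is interior.

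At a point $z=\bar z(a)$, the slope of $q$ in such a direction is $q'(a)(\tilde\mu-a)+\frac12q''\,\E[(\tilde a-a)^2]$, where $\tilde a$ has moments $\tilde z$. A strictly convex $q$ can be replaced by its tangent line at $a$, which lowers this slope. So the infimum is attained by $Q_a$ if $a<1$, and by a point of the compact convex set $\Q$ if $a=1$. The latter point can be chosen measurably in $\tilde z$. At the other points $z(v)$, the supergradient is unique by Lemma \ref{l:supp}(iii).

Now let $U$ maximize $J$, and differentiate $J(U+\varepsilon\eta)$ at $\varepsilon=0^+$. By concavity of $\Phi$ and monotone convergence, $\min_q\Delta(q,\tilde U)\le0$ for every $\tilde U$, where the minimum is over supporting families. Viewed through their coefficients, these families form a convex and weakly compact subset of $L^2$. The function $\Delta$ is affine in each argument and weakly continuous in $q$. The minimax theorem of \citet{Fan} therefore gives $\min_q\sup_{\tilde U}\Delta=\sup_{\tilde U}\min_q\Delta\le0$.

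\underline{Step 2}: For a given family, $\mu$ minimizes $\int P\dd\tilde\mu$ over $\tilde U\in\U$ if and only if a function $\Lambda$ as in the lemma exists.

As $\tilde U$ ranges over $\U$, $\tilde\mu$ ranges over the mean-preserving contractions of the uniform distribution on $[0,1]$. For any continuous concave $\Lambda\le P$,
\begin{equation}\label{e:slack}
\int P\dd\tilde\mu-\int_0^1\Lambda\dd v=\int(P-\Lambda)\dd\tilde\mu+\int_{(0,1)}\tilde L\dd(-\Lambda').
\end{equation}
To verify this, note that $\int\Lambda\dd\tilde\mu-\int_0^1\Lambda\dd v$ equals $0$ for affine $\Lambda$ and equals $\tilde L(x)$ for $\Lambda(t)=-(t-x)_+$, and integrate over $x$. Both terms on the right of \eqref{e:slack} are nonnegative. At $\tilde U=U$ they vanish exactly when $\Lambda=P$ on $\Sigma$ and $\Lambda$ is affine on each gap. This proves sufficiency.

For necessity we use strong duality for linear persuasion \citep{DM,DK}: if $H$ is Lipschitz on $[0,1]$, there is a continuous convex function above $H$ whose integral over $[0,1]$ equals the maximum of $\int H\dd\tilde\mu$ over mean-preserving contractions of the uniform distribution. Applied to $H=-P$, this gives a $\Lambda$ for which the left side of \eqref{e:slack} is zero at $\tilde U=U$.
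\end{proof}

\section{Proofs of Propositions \ref{p:full}--\ref{p:gap} and Corollary \ref{c:dich}}

Changing the lower limit in the definition of $P$ adds an affine function to $P$. This does not affect the conditions of Lemma \ref{l:dual}, so we choose that limit as convenient.

\begin{proof}[Proof of Proposition \ref{p:full}]
Here $\Sigma=[0,1]$ and there are no gaps, so Lemma \ref{l:dual} requires exactly that $P$ be concave. Since $q_v=Q_v$ for $v<1$, we have $\phi(v)=u'(v)f(v)-\int_0^v\kappa\dd F$. Its derivative is $u'f\,(f'/f-\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:none}]
Here $\Sigma=\{1/2\}$ and the only gap is $(0,1)$. Take the lower limit to be $1/2$. Then $P(s)=(u'(0)-\kappa(0)s)(F(s)-F(1/2))$ for $s\le1/2$. For $t\ge1/2$, $P(t)$ is the integral in the proposition, with $(p,k)$ describing the supporting family. Lemma \ref{l:dual} requires a line through $(1/2,0)$ that lies below $P$. Such a line exists if and only if $P(t)/(t-\frac12)\ge P(s)/(s-\frac12)$ for all $s<\frac12<t$.
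\end{proof}

\begin{proof}[Proof of Proposition \ref{p:int}]
Here $\Sigma=\{c/2\}\cup[c,1]$ and the only gap is $(0,c)$. Taking the lower limit to be $c/2$,
\[
P(t)=\begin{cases}Q_0'(t)\,[F(t)-F(c/2)]&\text{if }0\le t\le c/2,\\ Q_c'(t)\,[F(t)-F(c/2)]&\text{if }c/2\le t\le c.\end{cases}
\]
The only candidate for $\Lambda$ equals $\psi\,(t-c/2)$ on $[0,c]$ and equals $P$ on $[c,1]$. The inequality $\Lambda\le P$ is equivalent to (ii) and (iii). Concavity of $\Lambda$ on $[c,1]$ is equivalent to (i), as in the proof of Proposition \ref{p:full}. Concavity at $c$ requires $P'(c)\le\psi$, and this follows from (ii): $P$ is differentiable at $c$, and it lies above $\Lambda$ to the left of $c$ with equality at $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
We prove the conclusion for any maximizer $U$ with a gap $(a,b)$ in which all types receive $a$ or $b$. The switch occurs at $\hat v=(a+b)/2\in\Sigma$. Take the lower limit in $P$ to be $\hat v$, and let $\lambda$ be the slope of $\Lambda$ on the gap. Then $P(t)\ge\lambda(t-\hat v)$ on $(a,b)$, and $P(\hat v)=0$.

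Every quadratic satisfies $q'(\hat v)=(q(b)-q(a))/(b-a)$. For $v\in(\hat v,b)$ we have $q_v(b)=u(b)$ and $q_v(a)\ge u(a)$, so $q_v'(\hat v)\le(u(b)-u(a))/(b-a)$. For $v\in(a,\hat v)$ we have $q_v=Q_a$. Letting $t\to\hat v$ from each side, and using that $k_v$ is bounded, gives
\[
\frac{Q_a(b)-u(a)}{b-a}f(\hat v)\le\lambda\le\frac{u(b)-u(a)}{b-a}f(\hat v).
\]
Thus $Q_a(b)\le u(b)$. The reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dich}]
Suppose a delegation set is optimal and has a gap $(a,b)$. By Proposition \ref{p:gap} and differentiability, $Q_a$ is tangent to $u$ at both $a$ and $b$. Hence $\int_a^bu'=\int_a^bQ_a'=(b-a)(u'(a)+u'(b))/2$. This is impossible if $u'$ is strictly convex or strictly concave. So only $[0,1]$ can be optimal. If it is not, the best delegation set falls strictly short of Proposer's supremum.
\end{proof}

\section{Proofs of Propositions \ref{p:LQ} and \ref{p:det}}

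\begin{proof}[Proof of Proposition \ref{p:LQ}]
Plainly (i) implies (ii).

Assume (ii), and fix $c\in(0,1)$. Let $F_n$ be normal with mean $c/2$ and variance $1/n$, and let $A_n$ be a delegation set that is optimal for $F_n$. For $c'\in(c/2,c)$, the payoff from $[c',1]$ tends to $u(c')$. So the payoffs from $A_n$ have limit inferior at least $u(c)$.

Fix a small $\varepsilon>0$, and consider the types within $\varepsilon/4$ of $c/2$, whose probability tends to one. If $A_n$ meets $[\varepsilon,c-\varepsilon]$, these types choose actions no greater than $c-\varepsilon/2$. If $A_n$ does not meet $[\varepsilon,c+\varepsilon]$, they choose actions below $\varepsilon$. For large $n$, both cases contradict the payoff bound. Hence $A_n$ has a gap $(a_n,b_n)$ with $a_n\to0$ and $b_n\to c$. Proposition \ref{p:gap} gives $Q_{a_n}(b_n)=u(b_n)$, and continuity of $\kappa$ gives $Q_0(c)=u(c)$. This proves (iii).

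Assume (iii). Then $Q_a=Q_0$ for all $a\in[0,1)$, and $(u'(1),\kappa(0))\in\Q$. After a positive affine transformation, $u$ agrees on $[0,1]$ with a utility $\tilde u$ that satisfies Condition LQ. The two utilities have the same $\kappa(\cdot)$, and $(u'(1),\kappa(0))$ is the largest element of the set $\Q$ for $\tilde u$. If $f$ is logconcave, KKV's Corollary 3 gives an interval that is optimal for $\tilde u$. The corresponding condition in Propositions \ref{p:full}--\ref{p:int} holds for $\tilde u$, and hence also for $u$. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:det}]
We begin with two observations.

First, for $a\in(0,1]$ with $u'(a)>0$, concavity gives a unique $\rho(a)\ge0$ such that
\[
\frac{u(a)-u(0)}{u'(a)}=\int_0^ae^{\rho(a)t}\dd t .
\]
The function $\rho$ is continuous. Differentiating this identity shows that $\rho'(a)$ has the sign of $r(a)-\rho(a)$. So \eqref{e:C} is equivalent to $\rho\le r$, and also to $\rho$ being increasing.

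Second, let $(b,c)$ be a gap of an optimal delegation set, with midpoint $\hat v$. Adding an action $y\in(b,c)$ changes Proposer's payoff by
\[
[u(y)-u(b)]\big[F(\hat v)-F(\tfrac{b+y}2)\big]-[u(c)-u(y)]\big[F(\tfrac{y+c}2)-F(\hat v)\big]\le0.
\]
Dividing by $c-y$ and letting $y\uparrow c$ gives
\begin{equation}\label{e:R}
\tfrac12f(\hat v)\,[u(c)-u(b)]\le u'(c)\,[F(c)-F(\hat v)].
\end{equation}
In particular, $u'(c)>0$.

\medskip\noindent\textbf{Sufficiency.} Assume \eqref{e:C}, and let $f$ be logconcave. Let $A$ be an optimal delegation set with a gap $(b,c)$, where $b>0$. We show that $A':=A\cap[c,1]$ is also an optimal delegation set. Write $\rho:=\rho(c)$, $\hat v:=(b+c)/2$, and $h:=(c-b)/2$.

\underline{Step 1}: We bound $u$ by a utility with constant risk aversion. Let
\[
R(x):=\frac{u(x)-u(0)}{\int_0^xe^{-\rho y}\dd y},\qquad \hat u(x):=u(0)+R(c)\int_0^xe^{-\rho y}\dd y .
\]
The derivative $R'(x)$ has the sign of $u'(x)\int_0^xe^{\rho t}\dd t-[u(x)-u(0)]$. This is nonnegative on $(0,c)$ because $\rho(x)\le\rho$. Hence $u\le\hat u$ on $[0,c]$, with equality at $0$ and $c$. Also $\hat u'(c)=u'(c)$, by the definition of $\rho$.

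\underline{Step 2}: We show that $f(v)e^{-2\rho v}$ is increasing on $[0,\hat v]$. By Step 1,
\[
u(c)-u(b)\ge\hat u(c)-\hat u(b)=2u'(c)\int_0^he^{2\rho t}\dd t .
\]
By logconcavity, $F(c)-F(\hat v)\le f(\hat v)\int_0^he^{tf'(\hat v)/f(\hat v)}\dd t$. Substituting both into \eqref{e:R} gives $f'(\hat v)/f(\hat v)\ge2\rho$. By logconcavity, $f'/f\ge2\rho$ on all of $[0,\hat v]$.

\underline{Step 3}: We compare $A$ and $A'$. For any $x<y$, with $w:=(x+y)/2$,
\[
\int_x^w\hat u(x)e^{2\rho v}\dd v+\int_w^y\hat u(y)e^{2\rho v}\dd v=\int_x^y\hat u(v)e^{2\rho v}\dd v .
\]
For $\rho=0$ this is immediate. For $\rho>0$ it suffices to check it with $e^{-\rho\,\cdot}$ in place of $\hat u$, and then both sides equal $(e^{\rho y}-e^{\rho x})/\rho$.

Let $\alpha$ and $\alpha'$ be Vetoer's choices under $A$ and $A'$, and let $\delta(v):=\hat u(\alpha'(v))-\hat u(\alpha(v))$ on $[0,c]$. Summing the identity over the gaps of each set in $[0,c]$ gives $\int_0^c\delta(v)e^{2\rho v}\dd v=0$. The two choices agree above $\hat v$. Below $\hat v$, the choice $\alpha'$ is $0$ for $v<c/2$ and $c$ for $v>c/2$. So $\delta\le0$ below $c/2$, $\delta\ge0$ above $c/2$, and $u(\alpha')=\hat u(\alpha')$. By Steps 1 and 2, Proposer's gain from switching to $A'$ is
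\[
\int_0^{\hat v}[u(\alpha')-u(\alpha)]f\dd v\ \ge\ \int_0^{\hat v}\delta f\dd v\ \ge\ f(c/2)e^{-\rho c}\int_0^{\hat v}\delta(v)e^{2\rho v}\dd v=0 .
\]

Thus $A\cap[c,1]$ is an optimal delegation set whenever $c$ is the right end of a gap. (This is trivial for a gap $(0,c)$.) If $A$ has no gaps, we are done. Otherwise let $c^*$ be the supremum of the right ends, so that $[c^*,1]\subseteq A$. As these right ends tend to $c^*$, the choices from $A\cap[c,1]$ converge almost everywhere to those from $[c^*,1]$. So $[c^*,1]$ is an optimal delegation set.

\medskip\noindent\textbf{Necessity.} Suppose \eqref{e:C} fails at $y\in(0,1)$, and choose $\rho_0$ with $r(y)<\rho_0<\rho(y)$. Let $f_n$ be the logconcave density on $[0,1]$ proportional to
\[
g_n(v):=\exp\big(2\rho_0v-n\,(v-y)_+^2\big).
\]
We show that, for large $n$, no interval $[c,1]$ is an optimal delegation set.

If $c<y$, choose $x\in(c,y)$ with $r(x)<\rho_0$. Deleting $(x-h,x+h)$ changes Proposer's payoff by
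\[
\int_{-h}^hu'(x+t)\,[F_n(x+t)-F_n(x)]\dd t=\tfrac23h^3u'(x)f_n(x)\,[\rho_0-r(x)]+o(h^3),
\]
which is positive for small $h$.

If $c\ge y$ and $[c,1]$ is an optimal delegation set, apply \eqref{e:R} to the gap $(0,c)$. Since $(u-u(0))/u'$ is increasing and $g_n$ is logconcave on $\R$,
\[
\int_0^ye^{\rho(y)t}\dd t\le\frac{u(c)-u(0)}{u'(c)}\le2\,\frac{F_n(c)-F_n(c/2)}{f_n(c/2)}\le2\int_0^\infty\frac{g_n(y/2+t)}{g_n(y/2)}\dd t .
\]
The last expression does not depend on $c$, and it tends to $\int_0^ye^{\rho_0t}\dd t$ as $n\to\infty$. Since $\rho_0<\rho(y)$, this is a contradiction for large $n$.
\end{proof}

\section{Proofs of Proposition \ref{p:stoch} and Corollary \ref{c:iara}}

Throughout, $f$ is logconcave, $U$ maximizes $J$, and $(q_v)$ and $\Lambda$ are as in Lemma \ref{l:dual}. We use two observations repeatedly.

First, $\Lambda\le P$ with equality on $\Sigma$. So for $t\in\Sigma\cap(0,1)$,
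\begin{equation}\label{e:T}
\Lambda'(t-)\ge\liminf_{v\uparrow t}\phi(v)\qquad\text{and}\qquad\Lambda'(t+)\le\limsup_{v\downarrow t}\phi(v).
\end{equation}

Second, on an interval where $q_v$ equals a fixed quadratic $q$, we have $\phi'=f\chi$, where $\chi(v):=q'(v)f'(v)/f(v)+2q''$. Moreover,
\begin{equation}\label{e:S}
q'(t)>0\text{ and }\chi(t)\ge0\quad\Longrightarrow\quad\chi(v)\ge\chi(t)\text{ for all }v\in[0,t),
\end{equation}
and the inequality is strict if $f$ is strictly logconcave. The reason is that the hypotheses give $f'(t)\ge0$, so $q'$ and $f'/f$ are both nonnegative and decreasing on $[0,t]$.

\begin{lemma}\label{l:pool}
Let $(t_1,t_2)$ be a maximal open interval on which $\mu$ equals a constant $\mu_0<1$, and suppose $L(t_2)>0$. Then $\Lambda'(t_2)=\phi(t_2-)$, and $\phi$ is increasing on $(t_1,t_2)$. It is strictly increasing if $f$ is strictly logconcave.
\end{lemma}

\begin{proof}
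On $(t_1,t_2)$ the moments equal some $z_0$, and $q_v$ equals some fixed $q$. For $v>t_2$,
\[
z(v)-z_0=\int_{[t_2,v]}(1,t)\dd\mu(t)=\xi\cdot(1,\bar t)\quad\text{for some }\xi>0\text{ and }\bar t\in[t_2,v].
\]
Hence $\tilde q[z(v)]-\tilde q[z_0]=\xi\,\tilde q'(\bar t)$ for any quadratic $\tilde q$. Since $q_v[z(v)]\le q[z(v)]$ and $q_v[z_0]\ge q[z_0]$, we get $q_v'(\bar t)\le q'(\bar t)$. Concavity of both quadratics then gives $q_v'(v)\le q'(t_2)$. Therefore $\limsup_{v\downarrow t_2}\phi(v)\le\phi(t_2-)$.

Now $t_2\in\Sigma$, and $t_2$ lies in a gap, on which $\Lambda$ is affine. So \eqref{e:T} gives $\Lambda'(t_2)=\phi(t_2-)$. Just to the left of $t_2$, the function $P-\Lambda$ is nonnegative and twice continuously differentiable, and it vanishes at $t_2$ together with its derivative. Hence $\chi(t_2)\ge0$.

Finally, take $v=1$ in the display. Then $\xi\,q'(\bar t)=q(1)-\Phi(z_0)\ge u(1)-u(\mu_0)>0$, so $q'(t_2)\ge q'(\bar t)>0$. Apply \eqref{e:S} at $t_2$.
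\end{proof}

\begin{lemma}\label{l:local}
Let $b\in D_U\cap N$, and let $G:=(u'f)'(b)-\kappa(b)f(b)$, which is strictly positive. There is a constant $C$ such that, for all $v$ close enough to $b$,
\begin{align*}
\phi(v)&\ge\phi(b)+\tfrac G2(v-b)-C\,(\mu(v)-v)_+&&\text{if }v>b,\\
\phi(v)&\le\phi(b)-\tfrac G2(b-v)+C\,(v-\mu(v))_+&&\text{if }v<b.
\end{align*}
\end{lemma}

\begin{proof}
Write $d:=|v-b|$, and let $\mu$ and $\sigma^2$ be the mean and variance for type $v$. All limits are as $v\to b$. Type $v$ could choose $b$, so $(\mu-v)^2+\sigma^2\le d^2$. By Lemma \ref{l:supp}, the $q_v$ are bounded and any limit of them supports $u$ at $\bar z(b)$. Hence
\begin{equation}\label{e:k}
k_v\le\kappa(b)+o(1).
\end{equation}

Let $g:=q_v-u\ge0$. We have $\Phi(z(v))\le Q_\mu[z(v)]=u(\mu)-\kappa(\mu)\sigma^2/2$. By \eqref{e:k} and continuity of $\kappa$,
\[
0\le g(\mu)=\Phi(z(v))+\tfrac12k_v\sigma^2-u(\mu)\le\tfrac12\big(k_v-\kappa(\mu)\big)\sigma^2\le o(d^2).
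\]
On a fixed neighborhood of $b$, $g''=-k_v-u''$ is bounded above by a constant $M>0$ that does not depend on $v$. Evaluating $0\le g(\mu+h)\le g(\mu)+g'(\mu)h+Mh^2/2$ at $h=\pm\varepsilon d$, for arbitrary $\varepsilon>0$, shows that $g'(\mu)=o(d)$.

Between $\mu$ and $v$ we also have $g''\ge-o(1)$, by \eqref{e:k} and $\kappa(b)\le-u''(b)$. Integrating $g''$ from $\mu$ to $v$ gives
\[
-o(d)-M(\mu-v)_+\ \le\ g'(v)\ \le\ o(d)+M(v-\mu)_+ .
\]
Finally,
\[
\phi(v)-\phi(b)=u'(v)f(v)-u'(b)f(b)-\int_b^vk_t\dd F(t)+g'(v)f(v).
\]
By \eqref{e:k}, the first three terms sum to at least $Gd-o(d)$ if $v>b$, and to at most $-Gd+o(d)$ if $v<b$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stoch}(i)]
Suppose $b\in D_U\cap N$. We find $x<b<y$ with $\Lambda'(x+)<\phi(b)<\Lambda'(y-)$, which contradicts concavity of $\Lambda$.

Let $[t_1,t_2]$ be the closure of $\{v:\mu(v)=b\}$, which contains $b$. These types receive $b$ for sure, so $q_v=Q_b$ for them. For this quadratic, $Q_b'(b)>0$, and since $\kappa(b)\le-u''(b)$,
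\[
f(b)\chi(b)=u'(b)f'(b)-2\kappa(b)f(b)\ge G>0.
\]

\underline{Finding $y$}: If $t_2>b$, then $L(t_2)=(t_2-b)^2/2>0$. By Lemma \ref{l:pool} and $\chi(b)>0$, we have $\Lambda'(t_2)=\phi(t_2-)>\phi(b)$. Take $y=t_2$.

If $t_2=b$, then $\Sigma$ contains points above $b$ and arbitrarily close to it. Since $L\ge0=L(b)$ and $L'(v)=v-\mu(v)$ almost everywhere, there are also types $v>b$ arbitrarily close to $b$ with $\mu(v)\le v$. For such a $v$, let $y:=\min(\Sigma\cap[v,1])$. Then $\mu(y-)\le\mu(v)\le v\le y$, and $y\to b$ as $v\to b$. For $v$ close to $b$, Lemma \ref{l:local} and \eqref{e:T} give $\Lambda'(y-)\ge\phi(b)+\frac G2(y-b)>\phi(b)$.

\underline{Finding $x$}: If $t_1<b$, then $t_1\in\Sigma$, and $t_1\ge b/2>0$ by participation. By \eqref{e:S} at $b$, $\phi$ is strictly increasing on $(t_1,b]$. So \eqref{e:T} gives $\Lambda'(t_1+)\le\phi(t_1+)<\phi(b)$. Take $x=t_1$.

If $t_1=b$, then $\Sigma$ contains points below $b$ and arbitrarily close to it. As before, there are types $v<b$ arbitrarily close to $b$ with $\mu(v)\ge v$. Let $x:=\max(\Sigma\cap[0,v])$. Then $\mu(x+)=\mu(v)\ge v\ge x$, and $x\to b$ as $v\to b$. For $v$ close to $b$, Lemma \ref{l:local} and \eqref{e:T} give $\Lambda'(x+)\le\phi(b)-\frac G2(b-x)<\phi(b)$.
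\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stoch}(ii)]
Define $\tilde U$ to equal $v^2/2$ on each gap that does not meet $N$, and to equal $U$ elsewhere. Then $\tilde U\in\U$, because it is the maximum of $U$ and the tangents to $v^2/2$ at the points of those gaps. On such a gap $(a,b)$,
\[
\Phi(z(v))\le Q_v[z(v)]=u(v)-u'(v)L'(v)-\kappa(v)L(v)
\]
almost everywhere. Integrating by parts, with $L(a)=L(b)=0$,
\[
\int_a^b[\Phi(z(v))-u(v)]\dd F(v)\le\int_a^bL\,u'f\,\big(f'/f-\theta\big)\dd v\le0 .
\]
Summing over these gaps gives $J(\tilde U)\ge J(U)$. Every gap of $\tilde U$ meets $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stoch}(iii)]
Let $v_1:=\sup\{v:\mu(v)\le a\}$ and $v_2:=\inf\{v:\mu(v)\ge b\}$. The description of the three groups of types follows from monotonicity of $\mu$ and the fact that type $v$'s lottery is degenerate exactly when $\mu(v)\in D_U$. If $v_1=v_2$, the proof of Proposition \ref{p:gap} gives $Q_a(b)=u(b)$.

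Let $\lambda$ be the slope of $\Lambda$ on $(a,b)$. Suppose $\mu$ is constant on a maximal open interval $(t_1,t_2)\subseteq(v_1,v_2)$. Since $\mu$ is continuous at $a$ and $b$, both $t_1$ and $t_2$ lie in $(a,b)$, and both are in $\Sigma$. So the average of $\phi$ on $(t_1,t_2)$ is $\lambda$. By Lemma \ref{l:pool}, $\phi$ is increasing there and $\phi(t_2-)=\lambda$. Hence $\phi\equiv\lambda$ on $(t_1,t_2)$. It follows that $P=\Lambda$ on all of $(v_1,v_2)$, so $\phi=\lambda$ almost everywhere on that interval.

If $f$ is strictly logconcave, Lemma \ref{l:pool} makes $\phi$ strictly increasing on $(t_1,t_2)$. So no such interval exists, and $\mu$ is strictly increasing on $(v_1,v_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iara}]
The function $f'/f-\theta$ is continuous and decreasing on $[0,1)$. So $N$ is empty if $f'(0)/f(0)\le\theta(0)$, and otherwise $N=(0,v_0)$ for some $v_0\in(0,1]$. Take the maximizer from Proposition \ref{p:stoch}(ii). If $N$ is empty, it has no gaps. Otherwise, by Proposition \ref{p:stoch}(i), $N$ lies in a single gap $(0,c)$, and there is no other gap. The criterion for full delegation follows from Proposition \ref{p:full}.

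It remains to show that $\theta$ is increasing if $r$ is increasing on $(-\infty,1)$. From \eqref{e:kappa},
\[
\frac{\kappa(a)}{u'(a)}=\inf_{d\ne0}\frac2{d^2}\int_0^d\Big[1-\frac{u'(a+t)}{u'(a)}\Big]\dd t .
\]
For $t<0$, the ratio $u'(a+t)/u'(a)=\exp\int_{a+t}^ar$ is increasing in $a$. For $t>0$, the ratio is decreasing in $a$. Indeed, while $a+t<1$ it equals $\exp(-\int_a^{a+t}r)$, which is positive and decreasing. Once $a+t>1$, its numerator is negative and decreasing, and its denominator is positive and decreasing. So for each $d\neq0$ the integral is increasing in $a$. Hence $\kappa/u'$ is increasing, and so is $\theta=r+\kappa/u'$.
\end{proof}

\end{document}
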